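# Random hydrodynamic limits and metastability for boundary driven exclusion processes with nonreversible boundary dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the one-dimensional symmetric exclusion process whose first site is resampled according to a function of the next few sites. Using duality, we determine the hydrodynamic limit whenever at least three particles, or at least three holes, are needed to reverse the action of the boundary. This limit can be random. For majority rules on five or more sites, we prove that the system alternates between two phases, as suggested by Erignoux, Landim and Xu, and we find the time scale and the stationary weights.

## 1. Introduction

The theory of boundary driven lattice gases assumes that a nonconservative boundary acts, at large scales, as a reservoir with a definite density. For reversible boundary dynamics this is well established, and it underlies the computation of the nonequilibrium free energy [2, 5].

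Following a question of Spohn, Erignoux, Landim and Xu [8] studied the symmetric simple exclusion process (SSEP) with nonreversible boundary dynamics. They obtained the hydrostatic limit when the boundary generator preserves the degree of polynomials, when its rates depend weakly on the configuration, and when it is sped up. Erignoux [6] obtained the hydrodynamic limit in the first two cases, and left open the case of strong dependence. Slowed down boundaries are treated in [4, 7, 9]. In all these works the hydrodynamic limit is deterministic.

Remark 2.3 of [8] suggests that something else can happen. If the first site copies the majority of the next $2m-1$ sites, the system might alternate between a phase with left density $0$ and a phase with left density $1$. We prove this for every $m\ge3$, as part of a more general result. Let $k_0$ be the number of particles that must be present near the boundary for it to create one, and define $k_1$ likewise for holes. The rates do not depend on the size $N$ of the system.

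- If $k_1\ge3$, we find the hydrodynamic limit for every $k_0$. The left density is $1$ if $k_0\le1$. It jumps from $0$ to $1$ at a random macroscopic time, possibly zero, if $k_0=2$. It is a random constant in $\{0,1\}$ if $k_0\ge3$.
- If $k_0,k_1\ge3$, the system behaves on the time scale $N^{\min(k_0,k_1)}$ as a two-state Markov chain. For the majority rule with right density $\beta$, the stationary state is asymptotically a mixture of two phases, with weights proportional to $\beta^m$ and $(1-\beta)^m$.
- If $k_0,k_1\ge3$, the profiles whose stationary probability is not exponentially small form an infinite-dimensional convex set. The free energy of [2, 5], which vanishes at a single profile, therefore does not describe these systems.

In particular, the conclusions of [6, Theorem 2.3] and [8, Theorem 2.4] can fail without the weak dependence assumption.

The mechanism is the following. Near a boundary which has only removed particles for a time $t$, the density is $O(t^{-1/2}+N^{-1})$. Groups of $k$ particles then appear at rate $O(t^{-k/2}+N^{-k})$. The first term is integrable if $k\ge3$, so the boundary locks into a phase, and the second term gives the lifetime of that phase. The tools are classical: Liggett's correlation inequality [10, Chapter VIII], the stationary correlations of the SSEP [11, 5], Poisson approximation for clumps of rare events [1], and the renewal approach to metastability [3].

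The method does not cover the case $\max(k_0,k_1)\le2$. This includes strictly positive rates, and the majority rule on three sites, for which the integral above diverges logarithmically.

Section 2 states the results. Section 3 contains the estimates obtained by duality, Section 4 shows that the boundary locks, and Section 5 describes how a phase is lost. The theorems are proved in Section 6.

## 2. Notations and main results

### 2.1. General notations

Let $\Lambda_N=\{1,\dots,N-1\}$ and $\Omega_N=\{0,1\}^{\Lambda_N}$. We identify a configuration with its set of occupied sites. Fix $\beta\in(0,1)$, a window $W=\{2,\dots,p\}$, and a nonconstant function $f:\{0,1\}^W\to[0,1]$. We write $f(\eta)$ for $f(\eta\cap W)$. The process $\eta(t)$ has generator $L_N=L_l+L_{b,N}+L_{r,N}$, where

$$
\begin{aligned}
(L_lg)(\eta)&=\big[f(\eta)(1-\eta_1)+(1-f(\eta))\eta_1\big]\{g(\sigma^1\eta)-g(\eta)\},\\
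(L_{b,N}g)(\eta)&=\sum_{x=1}^{N-2}\{g(\sigma^{x,x+1}\eta)-g(\eta)\},\\
(L_{r,N}g)(\eta)&=\big[\beta(1-\eta_{N-1})+(1-\beta)\eta_{N-1}\big]\{g(\sigma^{N-1}\eta)-g(\eta)\}.
\end{aligned}
$$

Here $\sigma^x$ flips site $x$ and $\sigma^{x,x+1}$ swaps two sites. Time is not accelerated. The chain is irreducible, and we denote its stationary state by $\mu_N$. For $a\in\{0,1\}$, let $\mu_N^a$ be the stationary state obtained when $f$ is replaced by the constant $a$. This is the usual SSEP between reservoirs of densities $a$ and $\beta$. The value $N=\infty$ refers to the process on the half-line, with no right reservoir.

Define the *nucleation numbers*

$$
k_0=\min\{|A|:A\subset W,\ f(A)>0\},\qquad k_1=\min\{|A|:A\subset W,\ f(W\setminus A)<1\}.
$$

We assume throughout that

$$
k_1\ge3. \tag{A}
$$

By exchanging particles and holes, this covers all rules with $\max(k_0,k_1)\ge3$. The threshold rule $f(A)=\mathbf 1_{\{|A|\ge m\}}$ has $k_0=m$ and $k_1=p-m$. For $p=2m$ it is the *majority rule* of [8].

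Let $h(\eta)$ be the probability that the half-line process started from $\eta$ resamples site $1$ to the value $0$ only finitely many times. Elements of $\Omega_N$ are extended to the half-line by zeros. For $A=\{x_1<\dots<x_k\}$ let $H(A)=\prod_i(x_i-i+1)$. If $k_0\ge2$, set

$$
\kappa_0=\sum_{A\subset W,\ |A|=k_0}f(A)\,H(A)\,\big[h(A\cup\{1\})-h(A)\big]. \tag{2.1}
$$

We will see that $\kappa_0>0$. If $k_0\ge3$, let $\kappa_1$ be the same constant for the rule $A\mapsto1-f(W\setminus A)$.

Let $\mathcal M$ be the set of measurable profiles $\gamma:[0,1]\to[0,1]$, with the weak topology. It is compact, and metrized by $d(\gamma,\gamma')=\sum_n2^{-n}|\hat\gamma_n-\hat\gamma_n'|$, where $\hat\gamma_n=\int_0^1\gamma(u)\sin(n\pi u)\,du$. The empirical profile is $\Pi^N(\eta)(u)=\eta_{\lfloor uN\rfloor}$, with $\eta_0=\eta_N=0$.

For $\gamma\in\mathcal M$ and measurable $b:\mathbb R_+\to[0,1]$, let $\rho[\gamma,b]$ be the solution of

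$$
\partial_t\rho=\partial_u^2\rho,\qquad \rho(0,\cdot)=\gamma,\qquad \rho(t,0)=b(t),\qquad \rho(t,1)=\beta.
$$

Equivalently,

$$
\frac{d}{dt}\hat\rho_n=-n^2\pi^2\hat\rho_n+n\pi\big(b(t)-(-1)^n\beta\big). \tag{2.2}
$$

### 2.2. Hydrodynamic limit

Fix a Lipschitz profile $\rho_0\in\mathcal M$, and let $\nu_N$ be the product measure with marginals $\rho_0(x/N)$. Let $j(t)=\partial_u\rho[\rho_0,0](t,0)$ be the flux into an empty left reservoir.

**Theorem 2.1.** *Start the process from $\nu_N$. For every $T>0$, the trajectory $(\Pi^N(\eta(tN^2)))_{t\le T}$ converges in law, in $D([0,T],\mathcal M)$, to $\rho[\rho_0,b]$ with $b(t)=\mathbf 1_{\{t\ge\tau\}}$. The law of $\tau\in[0,\infty]$ is as follows.*

1. *If $k_0\le1$, then $\tau=0$.*
2. *If $k_0=2$, then for $t>0$*
$$\mathbb P(\tau>t)=\exp\Big(-\kappa_0\int_0^tj(s)^2\,ds\Big).$$
*The integral is finite if $\rho_0(0)=0$. Otherwise it is infinite, and $\tau=0$.*
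3. *If $k_0\ge3$, then $\tau\in\{0,\infty\}$, and $\mathbb P(\tau=0)$ is the mean of $h$ under the Bernoulli measure of density $\rho_0(0)$. This probability lies in $(0,1)$ whenever $\rho_0(0)$ does.*

For instance, take $f=\mathbf 1_{\{\eta_2+\dots+\eta_5\ge2\}}$ and $\rho_0(u)=\beta u$. The profile stays constant for an exponential time of rate $\kappa_0\beta^2$, and then starts to relax to $1-(1-\beta)u$.

### 2.3. Alternation and stationary state

Assume in this subsection that $k_0,k_1\ge3$. Let $k=\min(k_0,k_1)$ and

$$
\lambda_0=\kappa_0\,\beta^k\,\mathbf 1_{\{k_0=k\}},\qquad \lambda_1=\kappa_1(1-\beta)^k\,\mathbf 1_{\{k_1=k\}},\qquad w=\frac{\lambda_0}{\lambda_0+\lambda_1}.
$$

**Theorem 2.2.** *Let $w_t(\eta)=w+(h(\eta)-w)e^{-(\lambda_0+\lambda_1)t}$. For every $t>0$,*

$$
\lim_{N\to\infty}\max_{\eta\in\Omega_N}\Big\|\mathbb P_\eta\big[\eta(tN^k)\in\cdot\,\big]-w_t(\eta)\mu_N^1-(1-w_t(\eta))\mu_N^0\Big\|_{TV}=0.
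$$

The weight $w_t$ is the probability of being at $1$ for the chain which jumps from $a$ to $1-a$ at rate $\lambda_a$. The proof shows that the successive lifetimes of the phases, divided by $N^k$, converge to the holding times of this chain.

**Corollary 2.3.** *We have $\|\mu_N-w\mu_N^1-(1-w)\mu_N^0\|_{TV}\to0$. For the majority rule with $m\ge3$, the stationary profile thus converges in law to*

$$
1-(1-\beta)u\quad\text{with probability}\quad \frac{\beta^m}{\beta^m+(1-\beta)^m},
$$

*and to $\beta u$ otherwise.*

Let $\mathcal K\subset\mathcal M$ be the set of values at time $0$ of the bounded solutions of (2.2) on $(-\infty,0]$, as $b$ ranges over all measurable functions with values in $[0,1]$. This set is compact, convex and infinite-dimensional. It contains every linear profile in $\mathcal M$ with right value $\beta$.

**Theorem 2.4.** *If $O\subset\mathcal M$ is open and meets $\mathcal K$, then $N^{-1}\log\mu_N(\Pi^N\in O)\to0$. If $F\subset\mathcal M$ is closed and disjoint from $\mathcal K$, then $\limsup_N N^{-1}\log\mu_N(\Pi^N\in F)<0$.*

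### 2.4. Duality and scheme of the proof

We build all processes from the same Poisson clocks of rate one. Each bond has a clock at which its two sites are swapped. At another clock, site $N-1$ is resampled with density $\beta$. A last clock produces *marks*, each carrying an independent uniform variable $U$. At a mark, the value $\mathbf 1_{\{U<f(\eta)\}}$ is *written* at site $1$.

The *linear process* $\zeta^a$ always writes $a$. If the initial configurations agree, then $\zeta^0\le\eta\le\zeta^1$, and $\eta=\zeta^a$ until $\eta$ writes $1-a$. No monotonicity of $f$ is needed for this.

We first show that the profile is determined by the written values. It then remains to understand when these values change, and this happens only when a linear process has $k_a$ particles or holes in the window. The probability of such an event is controlled by duality.

We use two intermediate time scales,

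$$
M=N^{1/4},\qquad R=N^{5/2}.
$$

The constants $C,c>0$ never depend on $N$ or on the initial configuration.

## 3. Estimation of the density and of the correlations

### 3.1. The profile as a function of the written values

Let $b_N(t)$ be the last value written before time $tN^2$, with $b_N=0$ before the first mark.

**Lemma 3.1.** *For all $T,\varepsilon>0$ there is $c>0$ such that, for large $N$ and every $\eta\in\Omega_N$,*

$$
\mathbb P_\eta\Big[\sup_{t\le T}d\big(\Pi^N(\eta(tN^2)),\,\rho[\Pi^N(\eta),b_N](t)\big)>\varepsilon\Big]\le e^{-cN}.
$$

*The same holds for the linear processes.*

*Proof.* Let $Y_n(t)=N^{-1}\sum_x\sin(n\pi x/N)\,\eta_x(tN^2)$. The function $L_N\eta_x$ is the discrete Laplacian of $\eta$, with boundary values $f(\eta)$ at $0$ and $\beta$ at $N$. The drift of $b_N$ is $N^2(f-b_N)$. Hence $Y_n-N^{-1}\sin(n\pi/N)\,b_N$ has drift

$$
-2N^2\big(1-\cos(n\pi/N)\big)Y_n+N\sin(n\pi/N)\big(b_N-(-1)^n\beta\big).
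$$

Its jumps are $O(N^{-2})$ and occur at total rate $O(N^3)$. By the exponential martingale inequality, its martingale part exceeds a given constant before time $T$ with probability at most $e^{-cN}$. Comparing with (2.2) and using Gronwall's lemma for finitely many $n$ concludes the proof. ∎

### 3.2. Correlations of the linear process

We write $\zeta=\zeta^0$. The statements for $\zeta^1$ follow by exchanging particles and holes. For a finite set $B$ and a function $\gamma$, let $\gamma_B=\prod_{x\in B}\gamma(x)$, and define $\zeta_B$ in the same way.

The function $g_t(B)=\mathbb E\,\zeta_B(t)$ solves $\partial_tg=\mathcal Lg$. Here $\mathcal L$ is the sub-Markov generator

$$
\mathcal Lg(B)=\sum_x\{g(\sigma^{x,x+1}B)-g(B)\}-\mathbf 1_{\{1\in B\}}g(B)+\mathbf 1_{\{N-1\in B\}}\{\beta g(B\setminus\{N-1\})-g(B)\}.
$$

In particular, $\varrho_t(x)=\mathbb E\,\zeta_x(t)$ solves the discrete heat equation with boundary values $0$ and $\beta$. If $\gamma_t$ is any solution of that equation, then

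$$
(\partial_t-\mathcal L)\gamma_{t,B}=\sum_{x:\,\{x,x+1\}\subset B}\big(\gamma_t(x+1)-\gamma_t(x)\big)^2\,\gamma_{t,B\setminus\{x,x+1\}}. \tag{3.1}
$$

If $\gamma_t\ge0$ and its value at $N$ is larger than $\beta$, the left-hand side is still nonnegative. The maximum principle gives the following form of Liggett's inequality, valid for any $\beta\in[0,1]$.

**Lemma 3.2.** *Let $\gamma_t\ge0$ solve the discrete heat equation with $\gamma_t(0)=0$ and $\gamma_t(N)\ge\beta$. Start $\zeta$ from a finite measure such that $g_0(B)\le K\gamma_{0,B}$ for all $B$. Then $g_t(B)\le K\gamma_{t,B}$ for all $B$ and $t$.*

For deterministic or product initial conditions, this gives $\mathbb E\,\zeta_B(t)\le\varrho_{t,B}$.

The kernel of the random walk killed at $0$ and $N$ satisfies $p_t(x,y)\le Cx/t$ and $\sum_yp_t(x,y)\le Cx/\sqrt t$. Therefore, for every initial configuration,

$$
\varrho_t(x)\le Cx\,(t^{-1/2}+N^{-1}). \tag{3.2}
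$$

By the maximum principle, the bound $\varrho(x)\le Kx/N$ is preserved in time if $K\ge1$.

The content of each site at time $0$ performs a random walk killed at the two ends. Hence

$$
\mathbb P\big[\zeta(R)\text{ depends on }\zeta(0)\big]\le CNe^{-c\sqrt N}. \tag{3.3}
$$

The stationary correlations are known [11, 5]. For $B=\{x_1<\dots<x_n\}$,

$$
E_{\mu_N^0}[\zeta_B]=\prod_{i=1}^n\frac{\beta\,(x_i-i+1)}{N-i+1}\le\prod_{x\in B}\frac xN. \tag{3.4}
$$

To check this, note that $x_i-i+1$ is constant on each block of consecutive sites of $B$. The two moves available to a block therefore cancel, and the product solves $\mathcal Lg=0$.

**Lemma 3.3.** *Let $A\subset W$ with $|A|=k\ge2$, and let $t>0$. Start $\zeta$ from deterministic configurations whose profiles converge to $\gamma$. Then*

$$
\lim_{N\to\infty}N^k\,\mathbb E\,\zeta_A(tN^k)=H(A)\,J^k,
$$

*where $J=\beta$ if $k\ge3$, and $J=\partial_u\rho[\gamma,0](t,0)$ if $k=2$.*

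*Proof.* For $k\ge3$ this follows from (3.3) and (3.4).

Let $k=2$, $A=\{x<y\}$ and $S=tN^2$. Let $P_s^N$ be the kernel of two exclusion particles, killed when one of them reaches $0$ or $N$. Write $\nabla\varrho(z)=\varrho(z+1)-\varrho(z)$. By (3.1) and Duhamel's formula,

$$
\varrho_S(x)\varrho_S(y)-\mathbb E\,\zeta_A(S)=\int_0^S\sum_zP_s^N(A,\{z,z+1\})\,\big(\nabla\varrho_{S-s}(z)\big)^2ds. \tag{3.5}
$$

The kernel $P^N_s$ is symmetric, so Lemma 3.2 with $\beta=0$ gives $P_s^N(A,B)\le Cs^{-2}$. The energy estimate for the heat equation gives $\int_0^S\sum_z(\nabla\varrho_s(z))^2ds\le CN$. The times $s\ge S/2$ therefore contribute $O(N^{-3})$ to (3.5).

For $s\le S/2$, the sine expansion of $\varrho$ shows that $N\nabla\varrho_{S-s}(z)$ is uniformly bounded, and tends to $J$ for fixed $s$ and $z$. The stationary version of (3.5), together with (3.4), yields

$$
\int_0^\infty\sum_zP_s^N(A,\{z,z+1\})\,ds=\frac{x(N-y)}{N-1}\longrightarrow x.
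$$

Since $P_s^N$ increases with $N$, dominated convergence shows that $N^2$ times (3.5) tends to $xJ^2$. Finally $N^2\varrho_S(x)\varrho_S(y)\to xyJ^2$, and $xy-x=H(A)$. ∎

## 4. Locking of the boundary

**Lemma 4.1.** *For each $L\ge2p$ there is $\delta_L>0$ such that, for $L+2\le N\le\infty$, the following holds. If $\eta$ has at least $k_0$ particles in $[1,L]$, then $[1,L]$ is full at time $1$ with probability at least $\delta_L$.*

*Proof.* Suppose that $[1,L]$ contains $n$ particles, with $k_0\le n<L$. If $n\ge p-1$, use swaps inside $[1,L]$ to fill $W$ and empty site $1$. A mark then creates a particle, since $f(W)=1$.

If $n<p-1$, use swaps to obtain $\eta\cap[1,p]=A$, where $A\subset W$, $|A|=k_0$ and $f(A)>0$. The other particles fit in $[p+1,L]$. A mark then creates a particle with positive probability.

Finitely many such moves fill $[1,L]$. With positive probability, they are the only rings affecting $[1,L]$ during one unit of time. ∎

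**Lemma 4.2.** *Suppose that $k_a\ge3$ and that $\eta\equiv a$ on $[1,L]$, with $L<N\le\infty$. The probability that $1-a$ is written during $[0,T]$ is at most $C(L^{-1}+TN^{-3})$. For $N=\infty$, the bound $C/L$ holds with $T=\infty$.*

*Proof.* Take $a=0$. Until a $1$ is written, $\eta=\zeta$, so the probability is at most $\int_0^T\mathbb E f(\zeta(t))\,dt$. We have $f(\zeta)\le\sum_{A\subset W,\,|A|=3}\zeta_A$. Initially $\varrho_0(x)\le x/L$, and this bound is preserved. By Lemma 3.2 and (3.2),

$$
\mathbb E f(\zeta(t))\le C\big(\min(L^{-1},t^{-1/2})+N^{-1}\big)^3.
$$

It remains to integrate in time. ∎

**Lemma 4.3.** *Assume $k_0,k_1\ge3$. Then $h$ is continuous. For every $\varepsilon>0$ there is $t_1$ such that, for large $N$ and every $\eta\in\Omega_N$, there is a random $a\in\{0,1\}$, determined at time $t_1$, with the following properties:*

- *$|\mathbb P_\eta(a=1)-h(\eta)|\le\varepsilon$;*
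- *with probability at least $1-\varepsilon$, only the value $a$ is written during $[t_1,t_1+R]$.*

*Proof.* Fix $L\ge2p$. The interval $[1,L]$ always contains $p$ particles or $p$ holes. Let $T_L$ be the first time at which the configuration is constant on $[1,L]$. By Lemma 4.1 and its analogue for holes, $T_L$ has exponential tails, uniformly in $N$ and $\eta$.

Choose $t_1$ such that $\mathbb P(T_L>t_1)\le1/L$. On $\{T_L\le t_1\}$ let $a$ be the value of that constant, and set $a=0$ otherwise. By Lemma 4.2, with probability at least $1-C/L-o(1)$, only $a$ is written during $[t_1,t_1+R]$. On the half-line this holds forever, so that $|\mathbb P(a=1)-h(\eta)|\le C/L$.

Finally, consider two processes, on finite intervals or on the half-line, which agree initially on $[1,L']$. They agree on $[1,L]$ up to time $t_1$ with probability tending to one as $L'\to\infty$. Taking $L$ large gives all the assertions. ∎

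**Lemma 4.4.** *Assume $k_0\ge2$, and start the half-line process from a finite set $B$. With probability $1-h(B)$ it reaches the absorbing state $\emptyset$. With probability $h(B)$ it never does, and it then fills every interval $[1,L]$ at some time. If $|B|\ge k_0$, then $h(B)>0$.*

*Proof.* Lemmas 4.1 and 4.2 give the last assertion. They also give a uniform lower bound on $h(\eta)$ when $\eta$ has at least $k_0$ particles in $W$.

Suppose that the value $1$ is written infinitely often. Then $h(\eta(t))$ does not tend to $0$. By Lévy's zero-one law, the process eventually writes only $1$. Applying Lemma 4.1 repeatedly shows that it fills every $[1,L]$.

Suppose instead that $1$ is written finitely often. The process eventually consists of finitely many recurrent random walks killed at site $1$, and it dies out. ∎

## 5. Nucleation of a new phase

In this section $k=k_0\ge2$, and we distinguish two cases.

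- If $k=2$, we start $\zeta$ from $\nu_N$, and $j(t)$ is as in Section 2.2.
- If $k\ge3$, we start $\zeta$ from $\mu_N^0$, and we set $j\equiv\beta$.

We observe the process during $I=[t_0N^k,TN^k]$. We take $t_0>0$ if $k=2$ and $\rho_0(0)>0$, and $t_0=0$ otherwise. By Section 3.2, there is $K\ge1$ such that

$$
\mathbb E\,\zeta_B(t)\le\prod_{x\in B}\frac{Kx}N\qquad\text{for all }B\text{ and all }t\ge t_0N^k. \tag{5.1}
$$

### 5.1. Triggers of the linear process

A *trigger* is a mark, at a time $t\in I$, such that $U<f(\zeta(t^-))$. Its *type* is $A=\zeta(t^-)\cap[1,p]$. It is *leading* if there is no trigger in $[t-M,t)$. Let $\mathcal A=\{A\subset W:|A|=k\}$.

To a trigger of type $A\in\mathcal A$ we attach three processes, started at time $t$ and driven by the common clocks:

- the *nucleus* $\xi$ is the half-line process with rule $f$, started from $A\cup\{1\}$;
- $\xi^0\subset\xi$ is the linear half-line process started from $A$;
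- the *background* $\chi$ is the linear process on $\Lambda_N$ started from $\zeta(t)\setminus A$.

The trigger is *successful* if $\xi(t+M)\neq\emptyset$. It is *regular* if its type is in $\mathcal A$ and if, during $[t,t+M]$, $\chi$ does not visit $[1,p]$ and $\xi$ does not reach $N-2$. For a regular trigger, $\zeta$ is the disjoint union of $\xi^0$ and $\chi$ during $[t,t+M]$.

**Lemma 5.1.**

1. *The expected number of irregular triggers tends to $0$.*
2. *In a subinterval of $I$ of length $\delta N^k$, the expected number of pairs of triggers at distance at least $M$ is at most $C\delta^2+o(1)$.*
3. *The expected number of pairs of triggers at a distance in $[M,2M]$ tends to $0$.*

*Proof.* By (5.1), triggers occur at rate $O(N^{-k})$, and those with type outside $\mathcal A$ occur at rate $O(N^{-k-1})$.

Fix $A\in\mathcal A$ and weight the law at time $t$ by $\zeta_A(t)$. By (5.1), the background then satisfies the hypothesis of Lemma 3.2 with constant $CN^{-k}$ and $\gamma(x)=Kx/N$. Therefore

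$$
\mathbb E\big[\zeta_A(t)\chi_{p+1}(t+s)\big]\le CN^{-k-1}.
$$

A background particle can only enter $[1,p]$ from site $p+1$. The expected number of triggers for which this happens within time $M$ is thus $O(M/N)$. The rightmost particle of $\xi$ jumps to the right at rate at most one, so it reaches $N-2$ within time $M$ with vanishing probability. This proves (1).

Under the same weighted law, $\zeta$ satisfies the hypothesis of Lemma 3.2 with $\gamma_0(x)=\mathbf 1_A(x)+Kx/N$. Since $p_s(x,y)\le Cx/s$, for $B\in\mathcal A$ we get

$$
\mathbb E\big[\zeta_A(t)\zeta_B(t+s)\big]\le CN^{-k}(s^{-1}+N^{-1})^k.
$$

Recall that $f(\zeta)\le\sum_{A\in\mathcal A}\zeta_A$. Integrating in $t$ and $s$ gives the bound $C\delta(M^{1-k}+\delta)$ in (2), and the bound $C(M^{1-k}+MN^{-k})$ in (3). ∎

For $A,B\in\mathcal A$, let $q(A,B)$ be the probability that the linear half-line process started from $A$ has a trigger, and that the first one has type $B$. Set

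$$
\omega(A)=f(A)H(A),\qquad \omega_*(B)=\omega(B)-\sum_{A\in\mathcal A}\omega(A)\,q(A,B).
$$

**Proposition 5.2.** *We have $\omega_*\ge0$ and $\kappa_0>0$. The times of the leading triggers, divided by $N^k$, converge in law to a Poisson process on $[t_0,T]$ of intensity $\sum_B\omega_*(B)\,j(t)^k$. The times of the successful leading triggers converge to a Poisson process of intensity $\kappa_0\,j(t)^k$.*

*Proof.* Fix an interval $(sN^k,s'N^k]\subset I$, and condition on the past at time $sN^k$. If $k=2$, the profile at that time converges in probability to $\rho[\rho_0,0](s)$, by Lemma 3.1. In both cases Lemma 3.3 shows that, for $t>s$, the conditional expectation of $N^k\zeta_A(tN^k)$ converges in probability to $H(A)j(t)^k$.

This conditional expectation is bounded for each $t>s$, by (3.2). Its mean is bounded uniformly in $t$, by (5.1). Hence the conditional expected number of triggers of type $A$ in the interval converges in $L^1$ to $\omega(A)\int_s^{s'}j^k$.

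Triggers within time $M$ of an endpoint can be ignored, because their expected number is $O(MN^{-k})$. Irregular triggers can be ignored by Lemma 5.1. A trigger fails to be leading exactly when it follows the previous one within time $M$. After a regular trigger of type $A$, the triggers during the next $M$ units of time are those of $\xi^0$. The next one thus occurs within time $M$ and has type $B$ with probability $q(A,B)+o(1)$, independently of the past.

Subtracting, the conditional expected number of leading triggers of type $B$ converges in $L^1$ to $\omega_*(B)\int_s^{s'}j^k$. In particular $\omega_*\ge0$. Its total mass is positive, since the $k$ particles can all die before triggering again.

By Lemma 4.4, a trigger of type $B$ is successful with probability $h(B\cup\{1\})+o(1)$, independently of the past. Decomposing at the first trigger gives $h(A)=\sum_Bq(A,B)\,h(B\cup\{1\})$. Therefore

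$$
\sum_{B\in\mathcal A}\omega_*(B)\,h(B\cup\{1\})=\sum_{A\in\mathcal A}\omega(A)\big[h(A\cup\{1\})-h(A)\big]=\kappa_0,
$$

and the left-hand side is positive by Lemma 4.4.

It remains to prove the Poisson limit. Divide $I$ into intervals of length at most $\delta N^k$. Let $X$ be the number of leading triggers in one of them. Let $\phi_1,\dots,\phi_X$ be the values at these triggers of a nonnegative step function of the rescaled time and of the outcome. Then

$$
\Big|e^{-\sum_i\phi_i}-1+\sum_i(1-e^{-\phi_i})\Big|\le X(X-1).
$$

Leading triggers are at least $M$ apart, so Lemma 5.1 gives $\mathbb E[X(X-1)]\le C\delta^2+o(1)$. Condition successively on the past at the left endpoints of the intervals. The Laplace functional then differs from that of the announced Poisson process by $O(\delta)+o(1)$. Letting $\delta\to0$ concludes the proof. ∎

### 5.2. Comparison with the nonlinear process

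Assume now that $t_0=0$, and start $\eta$ from the same configuration as $\zeta$. Let $\tau_N$ be $M$ plus the time of the first successful leading trigger. This is a stopping time, and Proposition 5.2 gives, for $t\le T$,

$$
\lim_{N\to\infty}\mathbb P(\tau_N>tN^k)=\exp\Big(-\kappa_0\int_0^tj(s)^k\,ds\Big). \tag{5.2}
$$

**Proposition 5.3.** *The following hold with probability tending to one.*

1. *Before time $\min(\tau_N,TN^k)$, the process $\eta$ writes $1$ only within time $M$ after a leading trigger.*
2. *If $\tau_N\le TN^k$, it writes only $1$ during $[\tau_N,\tau_N+R]$.*

*Proof.* By Lemma 5.1, we may assume that all triggers are regular and that no two are at a distance in $[M,2M]$.

We have $\eta=\zeta$ until the first trigger, at a time $t$. During $[t,t+M]$ the marks do not see the background, so $\eta=\xi\cup\chi$ and $\zeta=\xi^0\cup\chi$. If the trigger is not successful, both $\xi$ and $\xi^0$ are empty at time $t+M$. The processes $\eta$ and $\zeta$ then agree again until the next trigger, which is leading by our assumption. Iterating proves (1).

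Fix $L$. By Lemma 4.4, the probability that a given trigger is successful while its nucleus does not fill $[1,L]$ within time $M$ tends to $0$. After each leading trigger, apply Lemma 4.2 at the first time at which $\eta$ fills $[1,L]$. The expected number of leading triggers is bounded, so (2) fails with probability at most $C/L+o(1)$. Since $L$ is arbitrary, this proves (2). ∎

## 6. Proofs of the main results

### 6.1. Proof of Theorem 2.1

By Lemma 3.1 and (2.2), it is enough to show that $b_N$ converges in law, in $L^1[0,T]$, to $\mathbf 1_{\{t\ge\tau\}}$.

Suppose that $k_0\ge3$. Since $R\gg N^2$, Lemma 4.3 shows that $b_N$ converges to a random constant. The measure $\nu_N$ converges locally to the Bernoulli measure of density $\rho_0(0)$, and $h$ is continuous. This identifies the probability that the constant is $1$. If $0<\rho_0(0)<1$, the interval $[1,L]$ is initially full, or empty, with positive probability. Lemma 4.2 with $L$ large then shows that both values occur.

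If $k_0=2$ and $\rho_0(0)=0$, then $j$ is bounded. The result follows from (5.2) and Proposition 5.3.

In the remaining cases we must show that $\tau=0$. Fix $t>0$. We claim that the number of unit time intervals before $tN^2$ during which $\zeta$ has, at some moment, at least $k_0$ particles in $[1,p]$ tends to infinity in probability.

If $k_0=2$ and $\rho_0(0)>0$, then $j(s)\ge cs^{-1/2}$ for small $s$. The claim follows from Proposition 5.2 by letting $t_0\to0$.

If $k_0\le1$, let $V=\sum_x(1-x/N)\zeta_x$. Its drift is $\beta/N-\zeta_1$, and its martingale part has variance $O(N)$ at time $tN^2$. By Lemma 3.1, in probability,

$$
\frac1N\int_0^{tN^2}\zeta_1(s)\,ds\longrightarrow\beta t+\int_0^1(1-u)\big(\rho_0(u)-\rho[\rho_0,0](t,u)\big)\,du=\int_0^tj(s)\,ds>0.
$$

The claim follows in this case too.

Now $\eta\ge\zeta$. Fix $L$, and apply Lemma 4.1 at successive times, at least one unit apart, at which $\zeta$ has at least $k_0$ particles in $[1,p]$. With probability tending to one, $\eta$ fills $[1,L]$ before time $tN^2+1$. By Lemma 4.2, it then writes only $1$ for a time $R$, with probability at least $1-C/L-o(1)$. As $t$ and $L$ are arbitrary, $b_N\to1$. ∎

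### 6.2. Proofs of Theorem 2.2 and Corollary 2.3

We use repeatedly the following consequence of (3.3). Suppose that only $a$ is written for a time $R$ after a stopping time, except with probability $\varepsilon$. Then, up to an error $\varepsilon+o(1)$ in total variation, the configuration at the end of that period has law $\mu_N^a$ and is independent of the past.

By Lemma 4.3, the law at time $t_1+R=o(N^k)$ is thus arbitrarily close to $h(\eta)\mu_N^1+(1-h(\eta))\mu_N^0$, uniformly in $\eta$. It is therefore enough to start from $\mu_N^a$ and to consider times $s_N=(t+o(1))N^k$.

If $k_a>k$, then by (3.4) the value $1-a$ is written before time $TN^k$ with probability $O(N^{k-k_a})$. This agrees with $\lambda_a=0$.

If $k_a=k$, apply Section 5, exchanging particles and holes if $a=1$. By (5.2), $\tau_N/N^k$ is asymptotically exponential with rate $\lambda_a$. By Proposition 5.3, at time $\tau_N+R$ the configuration has law $\mu_N^{1-a}$ and is independent of the past, up to an error $o(1)$. We can then repeat the argument.

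Let $\Sigma_N$ be the $\{0,1\}$-valued process which starts at $a$ and changes value at these successive stopping times. Its rescaled holding times converge to independent exponential variables. Hence $\Sigma_N(\cdot\,N^k)$ converges in law to the chain with rates $\lambda_0$ and $\lambda_1$.

With probability tending to one, the written value differs from $\Sigma_N$ only within time $M+R$ after a leading trigger. The number of these triggers is tight, and their rescaled times have atomless limit laws. Therefore, with probability tending to one, only the value $\Sigma_N(s_N-R)$ is written during $[s_N-R,s_N]$. A last use of (3.3) proves Theorem 2.2.

For the corollary, average over $\eta$ with respect to $\mu_N$, use $|w_t(\eta)-w|\le e^{-(\lambda_0+\lambda_1)t}$, and let $t\to\infty$. For the majority rule, $\kappa_0=\kappa_1$ by symmetry. The limiting profile under $\mu_N^a$ is $a+(\beta-a)u$, by Lemma 3.1. ∎

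### 6.3. Proof of Theorem 2.4

By (2.2), the distance from $\rho[\gamma,b](T)$ to $\mathcal K$ tends to $0$ as $T\to\infty$, uniformly in $\gamma$ and $b$. The set $F$ is at positive distance from $\mathcal K$. Applying Lemma 3.1 to the stationary process, with $T$ large, proves the second assertion.

For the first assertion, recall that step functions with values in $\{0,1\}$ are weakly dense among functions with values in $[0,1]$. We can therefore find times $1=s_0<s_1<\dots<s_n=T$, values $a_i\in\{0,1\}$ and $\varepsilon_0>0$ with the following property. If $b$ is close enough in $L^1[1,T]$ to the function equal to $a_i$ on $[s_i,s_{i+1})$, then for every $\gamma$ the $\varepsilon_0$-neighborhood of $\rho[\gamma,b](T)$ is contained in $O$.

We now force $b_N$ to follow this step function. Fix $\varepsilon>0$. For $s>0$ and $0<u<1$,

$$
0<\rho[0,0](s,u)\le\rho[\gamma,b](s,u)\le\rho[1,1](s,u)<1.
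$$

By Lemma 3.1, at time $s_iN^2$ the interval $[1,\varepsilon N]$ thus contains at least $p$ particles and $p$ holes. This holds with probability $1-o(1)$, uniformly in the configuration at any fixed earlier macroscopic time.

Suppose that $a_i=1$, the other case being symmetric. Tag $k_0$ particles in $[1,\varepsilon N]$. Move them, one after the other and starting from the leftmost, to the sites $1,\dots,k_0$. Each step is made in one unit of time, by requiring that the relevant bond rings once, that no mark occurs, and that no other bond adjacent to a tagged particle rings. A step has probability at least $c$, and there are at most $k_0\varepsilon N$ steps. The whole operation has probability at least $e^{-C\varepsilon N}$, with $C$ independent of $\varepsilon$.

Fix $L$ large. By Lemma 4.1, the interval $[1,L]$ is then filled with probability at least $\delta_L$. By Lemma 4.2, with conditional probability at least $1/2$, only $1$ is written until time $s_{i+1}N^2$, and the particles and holes needed for the next step are present.

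Consequently, $b_N$ is within $o(1)$ of the step function with probability at least $c\,e^{-Cn\varepsilon N}$. Lemma 3.1, applied with $\varepsilon_0$, and stationarity give

$$
\mu_N(\Pi^N\in O)\ge c\,e^{-Cn\varepsilon N}-e^{-c_0N},
$$

where $c_0>0$ does not depend on $\varepsilon$. Since $\varepsilon$ is arbitrary, the theorem follows. ∎
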